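\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Aopt}{A_{\rm opt}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Shadow Formation Conditions Beyond Axisymmetry and Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact object seen against a luminous background casts a shadow when a set of light rays of positive measure, traced back from distant observers, fails to reach that background. It was recently proposed that, in a rotating spacetime, this happens exactly when the equatorial effective potential has a finite upper bound. We show that this condition is neither necessary nor sufficient, and we replace it. For any stationary, asymptotically flat spacetime, we prove that the shadow area averaged over viewing directions equals the value of a minimum problem on the photon phase space. No axisymmetry, separability or field equations are needed. For a wide class of horizons and naked singularities, shadow formation is then equivalent to the boundedness of one explicit potential, and a shadow that forms is seen from every direction. We also evaluate the mean area for separable spacetimes and for convexly foliated objects of arbitrary shape. Finally, the mean shadow area of a static non-extremal black hole of mass $M$ obeying the strong energy condition is less than $32\pi M^2$, whatever its shape.\\\\
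\textbf{Key words}: Shadow, Effective potential, Naked singularities, Black holes, Optical area.
\end{abstract}
\maketitle

\section{Introduction}

The Event Horizon Telescope (EHT) images of M87* and Sgr~A* have made the shadow of a compact object a test of strong gravity \cite{EHT1,EHT2}. A shadow does not by itself establish a horizon, since some naked singularities cast one too \cite{Shaikh}. To interpret the images, one needs to know which geometries produce a shadow.

For static, spherically symmetric spacetimes the answer is known. A photon sphere is not required, and what matters is whether the effective potential stays bounded \cite{Joshi,Dey}. Vertogradov et al.\ \cite{Vertogradov} recently expressed the capture threshold as the infimum of the optical areas of the symmetry spheres, leaving nonspherical geometries for future work. Yang and L\"u \cite{YangLu} proved that, under the weak and strong energy conditions, a spherical black hole has shadow area at most $27\pi M^2$. They conjectured an extension to all static black holes, using the optical area of a photon sphere as a measure of the shadow. Their supporting argument assumes that an exact photon sphere exists.

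Bambhaniya, Saurabh and de Gouveia Dal Pino \cite{BSD} proposed a finite upper bound on the effective potential as a necessary and sufficient condition in stationary axisymmetric spacetimes. Their potential describes equatorial photons, which form a set of measure zero. Such a set need not darken any area, as the arc-shaped shadows of rotating naked singularities indicate \cite{Patel}. When the geodesic equations do not separate, shadows are usually found by numerical ray tracing, one metric at a time (see, for example, \cite{Torres}).

Here we obtain formation conditions that account for all photons and require neither axisymmetry nor separability. The method is to count rays by their Liouville flux. Bounding a transmitted flux by the flux through a dividing surface, with equality when there is no recrossing, is the idea of variational transition state theory \cite{Wigner,Keck,MacKay}. We adapt it to light rays in the presence of singularities and ergoregions, and combine it with Fermat's principle and an isoperimetric inequality.

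In Section~\ref{secII} we prove the general condition (Theorem~\ref{exact}), computable area formulas (Theorem~\ref{area}) and the effective potential condition (Theorem~\ref{potential}). We then give counterexamples to the equatorial condition and bound the shadow by the mass (Theorem~\ref{mass}). Section~\ref{secIII} discusses the scope of the results. We set $G=c=1$.

\section{Silhouette formation conditions in stationary spacetimes}
\label{secII}

Consider a spacetime $\mathbb{R}\times\Sigma$ with the smooth, $t$-independent metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^i dt)(dx^j+\beta^j dt),
\label{metric}
\end{equation}
where $N>0$ and $h$ is Riemannian. The three-manifold $\Sigma$ is connected and has an asymptotically flat end, in which $g_{\mu\nu}-\eta_{\mu\nu}=O(|x|^{-1})$ and $\partial g_{\mu\nu}=O(|x|^{-2})$. Horizons and singularities are not part of $\Sigma$, and for now nothing is assumed about them. Ergoregions are allowed.

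The null condition gives the conserved photon energy
\begin{equation}
E=H(x,p)=N|p|_h-\beta^ip_i .
\end{equation}
We normalize $E=1$ and call $\PP=\{H=1\}$ the photon phase space. Let $X$ denote the derivative $d/dt$ along rays, so that $Xu=\{u,H\}$. With $\lambda=p_i\,dx^i$, homogeneity of $H$ gives $\lambda(X)=1$. The flow preserves the volume $\mu=\frac12|\lambda\wedge(d\lambda)^2|$ and the flux measure $\nu=\frac12|(d\lambda)^2|$ on transverse sections, and $d\mu=d\nu\,dt$.

Let $S\subset\Sigma$ be a closed surface with coordinates $y^A$. Write $\Gamma^+(S)$, $\Gamma^-(S)$ and $\Gamma^0(S)$ for the photons on $S$ that move outward, inward and tangentially. Since $H$ is convex in the normal momentum, $(y^A,p_A)$ are coordinates on $\Gamma^\pm(S)$, and there $d\nu=d^2y\,d^2p$. Where $g_{tt}<0$, the momenta with $H=1$ form a translated unit sphere of the optical metric
\begin{equation}
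\gamma_{ij}=(g_{ti}g_{tj}-g_{tt}g_{ij})/g_{tt}^2 .
\end{equation}
Its tangential projection is a translated unit disk. Hence, if $g_{tt}<0$ on $S$,
\begin{equation}
\nu(\Gamma^+(S))=\nu(\Gamma^-(S))=\pi\Aopt(S),
\label{flux}
\end{equation}
where $\Aopt$ is the area in the metric $\gamma$.

We place the observers on a large coordinate sphere $S_R$, and write $\Sigma_R$ and $\PP_R$ for the parts of $\Sigma$ and $\PP$ on or inside it. The symbols $\Gamma^\pm,\Gamma^0$ without an argument refer to $S_R$. In the far region rays obey
\begin{equation}
d^2|x|^2/dt^2=2+O(|x|^{-1})>0,
\label{convex}
\end{equation}
so a ray that leaves $\Sigma_R$, in either time direction, goes to infinity.

The background light comes from infinity. A photon in $\Gamma^+$ is therefore called \emph{dark} if its entire past lies in $\PP_R$. Let $D\subset\Gamma^+$ be the dark set. The observer at $(\theta,\phi)$ sees a dark area $A(\theta,\phi)$ in Bardeen's screen coordinates $(-p_\phi/\sin\theta,\,p_\theta)$ \cite{Bardeen}. Its mean is
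\begin{equation}
\bar A=\frac1{4\pi}\int A\,\sin\theta\,d\theta\,d\phi=\frac{\nu(D)}{4\pi}.
\label{mean}
\end{equation}
By Eq.~(\ref{convex}), the flow maps the dark sets of two large spheres onto each other, so $\bar A$ is independent of $R$. We say that \emph{a shadow forms} if $\bar A>0$.

\begin{lemma}\label{count}
(i) For any compact $C\subset\PP_R$, the dark photons whose entire past lies in $C$ have zero flux.

(ii) Let $S$ lie inside $S_R$, and let $B\subset\Gamma^+$ and $B'\subset\Gamma^+(S)$ be measurable. If almost every photon in $B$ has passed through $B'\cup\Gamma^0(S)$, then $\nu(B)\le\nu(B')$.
\end{lemma}

\pf (i) These rays exist for infinite past time, and distinct points of $\Gamma^+$ lie on distinct rays. Since $d\mu=d\nu\,dt$, a positive flux would give $\mu(C)=\infty$.

(ii) Following rays from $S$ to their exit through $S_R$ is a smooth map between four-manifolds, defined on an open set. At points of $\Gamma^0(S)$ its differential annihilates $X$, so their images have measure zero by Sard's theorem. On $\Gamma^+(S)$ the map locally preserves $\nu$, and so cannot increase the measure of a set. \epf

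\noindent\textbf{The general condition.} Call a smooth function $u$ on $\PP_R$ a \emph{cut} if it has compact support and equals $1$ over $S_R$. A cut may depend on the momentum as well as the position.

\begin{theorem}\label{exact}
For every spacetime (\ref{metric}),
\begin{equation}
\bar A=\frac1{8\pi}\,\inf_{{\rm cuts}\ u}\int_{\PP_R}|\{u,H\}|\,d\mu .
\label{mincut}
\end{equation}
In particular, a shadow forms if and only if this infimum is positive.
\end{theorem}

\pf Let $u$ be a cut. The divergence theorem and Eq.~(\ref{flux}) give $\int Xu\,d\mu=\nu(\Gamma^+)-\nu(\Gamma^-)=0$. By Lemma~\ref{count}(i), almost every dark ray has been outside the support of $u$, so $u$ rises from $0$ to $1$ along it. Writing $a_+=\max(a,0)$, we obtain
\[
\int|Xu|\,d\mu=2\int(Xu)_+\,d\mu\ge2\nu(D).
\]

For the reverse inequality, let $G\subset\PP_R$ be the set of points whose rays reach infinity in both time directions. By Eq.~(\ref{convex}), $G$ is open and contains $\Gamma^0$, and the exit point $\pi_+$ and the transit time through $\Sigma_R$ are continuous on $G$ and smooth away from $\Gamma^0$. Thus $D=\Gamma^+\setminus G$ is compact.

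Given $\epsilon>0$, choose a smooth $\chi^+:\Gamma^+\to[0,1]$ of compact support, equal to $1$ near $D$, with $\int\chi^+d\nu\le\nu(D)+\epsilon$. Put $u_0=1-\chi^+\circ\pi_+$ on $G$ and $u_0=0$ elsewhere. This function equals $1$ near $\Gamma^0$. It is supported on ray segments whose exit points lie in a compact subset of $(\Gamma^+\cup\Gamma^0)\setminus D$, and these segments form a compact subset of $G$. Hence $u_0$ is smooth, has compact support, and satisfies $Xu_0=0$.

Let $\chi^-=1-u_0$ on $\Gamma^-$. It has compact support in $\Gamma^-$, and the divergence theorem for $u_0X$ gives $\int\chi^-d\nu=\int\chi^+d\nu$. Extend each $\chi^\pm$ a short way into $\PP_R$ along the rays, multiplying it by a smooth function of the elapsed time that decreases from $1$ to $0$. Adding both extensions to $u_0$ gives a cut with
\[
\int|Xu|\,d\mu\le2\int\chi^+d\nu\le2\nu(D)+2\epsilon .
\]
Equation~(\ref{mean}) completes the proof. \epf

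\noindent\textbf{The effective potential.} To obtain conditions on the metric functions, consider a region where
\begin{multline}
ds^2=-N^2dt^2+g_{rr}dr^2\\
+\sigma_{AB}(dy^A-\omega^Adt)(dy^B-\omega^Bdt),
\label{collar}
\end{multline}
with all coefficients depending on $r$ and on $y$ in a closed surface $S$. The null condition becomes
\begin{equation}
p_r^2=F\,(e^2-V^{AB}p_Ap_B),
\label{radial}
\end{equation}
where
\[
F=\frac{g_{rr}}{N^2},\quad V^{AB}=N^2\sigma^{AB},\quad e=1-\omega^Ap_A>0 .
\]
The centrifugal barrier is thus a tensor. We define the effective potential as its trace, $\VV=q_{AB}V^{AB}$, in a fixed metric $q$ on $S$.

By the \emph{axisymmetric case} we mean the metrics of Ref.~\cite{BSD}. For these, Eq.~(\ref{collar}) holds on all of $\Sigma=(r_0,\infty)\times S^2$, nothing depends on $\phi$, $\sigma$ is diagonal, and $\omega^A\partial_A=\omega\,\partial_\phi$. Then $\omega=-g_{t\phi}/g_{\phi\phi}$, the impact parameter $b=p_\phi$ is conserved, and for the round $q$,
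\begin{equation}
\VV=\left(\frac{g_{t\phi}^2}{g_{\phi\phi}}-g_{tt}\right)
\left(\frac1{g_{\theta\theta}}+\frac{\sin^2\theta}{g_{\phi\phi}}\right).
\label{Vaxi}
\end{equation}
At given $r$ and $b$, the allowed region of the $(\theta,p_\theta)$ plane has area $2w$, where
\begin{equation}
w(r,b)=\int_0^\pi\!\left[\frac{(1-\omega b)_+^2-V^{\phi\phi}b^2}{V^{\theta\theta}}\right]_+^{1/2}\!d\theta .
\end{equation}
We call the metric \emph{separable} if Eq.~(\ref{radial}) has the Carter form $\Delta(r)p_r^2=\mathcal R(r,b)-K$, with $\Delta>0$ and $K=p_\theta^2+\Theta(\theta,b)$ conserved.

\begin{theorem}\label{area}
(a) If the region between a closed surface $S$ and $S_R$ is compact, and $g_{tt}<0$ on it, then
\begin{equation}
\bar A\le\tfrac14\Aopt(S).
\label{upper}
\end{equation}

(b) Suppose that $g_{tt}<0$ and that $\Sigma_R=(r_0,R]\times S^2$ is convexly foliated, meaning that $\ddot r>0$ on rays whenever $\dot r=0$. Then the leaves $S_r$ satisfy
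\begin{equation}
\bar A=\tfrac14\lim_{r\to r_0}\Aopt(S_r).
\label{cauchy}
\end{equation}

(c) In the axisymmetric case, with or without ergoregions,
\begin{equation}
\bar A\le\int_{-\infty}^{\infty}\inf_r w(r,b)\,db,
\label{axibound}
\end{equation}
with equality for separable metrics. Consequently, a shadow can form only if
\begin{equation}
\sup_r\,\min_\theta\,\frac{\VV}{1+\omega^2}<\infty
\label{necessary}
\end{equation}
in any fixed unit of length.
\end{theorem}

\pf (a) The part of $\PP$ over the region is compact. By Lemma~\ref{count}(i), almost every dark ray has entered it through $S$. Now apply Lemma~\ref{count}(ii) and Eq.~(\ref{flux}).

(b) A ray with $\dot r>0$ keeps this sign, because $\dot r$ cannot reach zero from above. It also reaches $S_R$, since otherwise its limit set would contain a ray of constant $r$. The flow therefore maps $\Gamma^+(S_r)$ injectively onto a set $D_r\subset\Gamma^+$ of flux $\pi\Aopt(S_r)$. These sets shrink as $r\to r_0$. A photon in all of them has no turning point in its past and is dark. Thus $\nu(D)\ge\pi\lim\Aopt(S_r)$, and (a) gives the opposite inequality.

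(c) Let $m(b)$ be the density in $b$ of the flux of $D$. Fix a radius $r'$, enlarging $R$ if needed, and a compact interval $J$. The set $\{r'\le r\le R,\ b\in J\}$ is compact in $\PP$, because $N|p|_h=1-\omega b$. Lemma~\ref{count} gives
\[
\int_J m\,db\le4\pi\int_J w(r',b)\,db .
\]
Hence $m\le4\pi w(r',b)$ for almost every $b$. Taking all rational $r'$ and using the continuity of $w$ in $r$ proves Eq.~(\ref{axibound}).

In the separable case, let $a(k)$ be the area of $\{K<k\}$ in the $(\theta,p_\theta)$ plane at fixed $b$. Then $2w(r,b)\le a(\mathcal R(r,b))$, with equality at $r=R$. Level sets of $K$ have zero area, so $a$ is continuous up to $k=\mathcal R(R,b)$. Photons with $K<\inf_r\mathcal R$ never turn and are dark. Thus
\[
m\ge2\pi\, a(\inf_r\mathcal R)=2\pi\inf_r a(\mathcal R)\ge4\pi\inf_r w .
\]

Finally, let $L(r)=\min_\theta\VV/(1+\omega^2)$. On the allowed region,
\[
\min(p_\theta^2,b^2)\,\VV\le(1-\omega b)^2\le(1+\omega^2)(1+b^2).
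\]
If $b\ne0$ and $L>1+b^{-2}$, this forces $p_\theta^2\le(1+b^2)/L$. An unbounded $L$ therefore gives $\inf_r w=0$ for every $b\neq0$. \epf

For Schwarzschild, $w=\pi(r/N-|b|)_+$, and part (c) returns $27\pi M^2$. For an opaque convex body in flat space, Eq.~(\ref{cauchy}) is Cauchy's formula for the mean projected area.

We next show when boundedness of $\VV$ decides shadow formation. Suppose that Eq.~(\ref{collar}) holds on a collar $(r_0,r_1]\times S$ around the object, and that the rest of $\Sigma_R$ has compact closure. We call the collar \emph{radially regular} if there are an integrable function $\kappa(r)\ge0$ and a constant $0<\delta<1$ with the following properties.
\begin{itemize}
\item The coefficients factor as $F=f(r)\hat F$ and $V=v(r)\hat V$, with $f,v$ smooth and positive and $v$ monotone. Moreover,
\begin{equation}
|\partial_r\ln\hat F|\le\kappa,\qquad-\partial_r\hat V\le\kappa\hat V,
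\label{regular}
\end{equation}
the latter as quadratic forms.
\item One of the following holds.

(A) We are in the axisymmetric case, $|\partial_r\omega|\le\kappa$ and ${\rm tr}_q\hat V\ge\delta$.

(B) No spatial symmetry is assumed, $g_{tt}<0$ on $\Sigma$, and on the collar $|\omega|_\sigma\le(1-\delta)N$, $|\partial_r\omega|_\sigma\le\kappa N$ and $\det_q\hat V\ge\delta$.
\end{itemize}
The scales $f$ and $v$ may vanish or diverge at any rate, and the angular dependence need not be small. Outside the collar, the photon motion may be chaotic.

\begin{theorem}\label{potential}
An object with a radially regular collar casts a shadow if and only if $\VV$ is bounded on the collar. In that case every observer on $S_R$ sees a dark region with nonempty interior.
\end{theorem}

\pf Integrating Eq.~(\ref{regular}) inward shows that $\hat V$ is bounded above, and that $\hat F$ lies between positive constants $F_0$ and $F_1$. The trace of $\hat V$ has a positive lower bound in both (A) and (B). So $\VV$ is bounded exactly when $v$ is.

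\emph{Unbounded potential.} Here $v\to\infty$ as $r\to r_0$. In case (A), $\omega$ is bounded, so Eq.~(\ref{necessary}) fails and $\bar A=0$. In case (B), $|\omega^Ap_A|\le(1-\delta)e$, which gives $e\le1/\delta$. The allowed tangential momenta then lie in the ellipse $V^{AB}p_Ap_B\le\delta^{-2}$, of area $O(1/v)$. Equations~(\ref{flux}) and (\ref{upper}) give $\bar A=0$.

\emph{Bounded potential: rays that never turn.} Since $v$ is monotone and bounded, $\tilde\kappa=\kappa+(-v'/v)_+$ is integrable, and $-\partial_rV\le\tilde\kappa V$. Put
\[
Q=p_r^2/f=\hat F\,(e^2-V^{AB}p_Ap_B).
\]
In the coordinate $s=\int\!\sqrt f\,dr$, the null condition reads $p_s^2=Q(s,y,p_A)$. Hamilton's equations for $\frac12(p_s^2-Q)$ give $d(p_s^2)/ds=\partial_sQ$, so no angular derivatives appear. Along a ray with $p_r\ne0$ we therefore have
\[
\frac{dQ}{dr}=Q\,\partial_r\ln\hat F
-\hat F\left(2e\,p_A\partial_r\omega^A+p_Ap_B\,\partial_rV^{AB}\right).
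\]
In case (A), restrict attention to $|b|<1$. Then $e$ is bounded and $|p_A\partial_r\omega^A|\le\kappa$. In case (B), $e\le1/\delta$ and $|p_A\partial_r\omega^A|\le\kappa e$. Since $V^{AB}p_Ap_B\le e^2$, both cases give $dQ/dr\le C\tilde\kappa$, with $C$ independent of the ray.

Choose $r_2<r_1$ so that $C\int_{r_0}^{r_2}\tilde\kappa\,dr<F_0/4$. A ray that crosses $r=r_2$ outward with $Q>F_0/2$ then has $Q>F_0/4$ throughout its earlier history. Traced backward, it never turns.

\emph{Bounded potential: such rays reach every observer.} Fix an observation event $o$ over $S_R$, and let $P_t$ be the surface $r=r_2$ at time $t$. Some $P_t$ is joined to $o$ by a causal curve. In case (B), any spatial path traversed slowly will do. In case (A), move slowly outward with $d\phi/dt=\omega$, and then slowly to the observer through the far region.

Let $t_*$ be the supremum of these emission times. Each causal curve may be started at its last crossing of $r=r_2$, and outside this surface coordinate speeds are uniformly bounded. By the Arzel\`a--Ascoli theorem and convexity of the light cones, a causal curve joins $P_{t_*}$ to $o$. No timelike curve does so, since by stationarity we could then emit later. The curve is therefore a null geodesic orthogonal to $P_{t_*}$ \cite[Theorem~10.51]{ONeill}.

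This ray leaves $r=r_2$ outward with $p_A=0$, so it has $Q=\hat F\ge F_0$, and $b=0$ in case (A). By continuity, the rays through an open set of screen points cross $r=r_2$ with $Q>F_0/2$, and with $|b|<1$ in case (A). All of them are dark. \epf

As an application, put $z=r-r_0$. Suppose that $N^2$, $g_{rr}$ and $\sigma$ equal $z^{k_1}$, $z^{k_2}$ and $z^{k_3}$ times factors that are positive and $C^1$ up to $z=0$. Let the spacetime be static with $\omega^A=0$, or axisymmetric with $\omega$ of class $C^1$ up to $z=0$. The collar is radially regular with $v=z^{k_1-k_3}$, so
\begin{equation}
\text{a shadow forms}\iff k_1\ge k_3 .
\label{exponents}
\end{equation}
This includes non-extremal and extremal horizons, with $k_1=1,2$ and $k_3=0$. The JNW singularity \cite{JNW} has $k_1=\gamma_{\rm JNW}$ and $k_3=1-\gamma_{\rm JNW}$, and the JMN-1 singularity \cite{Shaikh} has $k_1=M_0/(1-M_0)$ and $k_3=2$. Their known spherical thresholds, $\gamma_{\rm JNW}\ge1/2$ and $M_0\ge2/3$, thus survive arbitrarily large distortions and frame dragging of this kind, including at the endpoints.

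\medskip
\noindent\textbf{Counterexamples.} The first two examples modify the Schwarzschild metric in $2M<r<5M/2$ only. Both are static, axisymmetric and reflection symmetric, with a regular axis and integrable equatorial motion.

\emph{A bounded equatorial potential is not sufficient.} Take a smooth $\zeta(r)\in(0,1]$, equal to $(r/2M-1)^2$ near $2M$ and to $1$ for $r\ge5M/2$. Take a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and vanishing beyond $1$. Multiply $g_{\theta\theta}$ by $\varepsilon^2$, where
\[
\varepsilon=\zeta+(1-\zeta)\,\chi(\sin^2\theta/\zeta).
\]
The equatorial rays, their potential and the light ring at $3M$ are exactly those of Schwarzschild. However, $\int\varepsilon\sin\theta\,d\theta=O(\zeta)$, so $\Aopt(S_r)=O(r-2M)$. Equation~(\ref{upper}) gives $\bar A=0$.

\emph{It is not necessary.} Instead multiply $g_{\phi\phi}$ by a smooth positive factor that equals $1$ for $|\cos\theta|\ge1/2$ and $\zeta$ on the equator. The equatorial potential $\frac12(b^2N^2/g_{\phi\phi}-1)$ diverges to $+\infty$ as $r\to2M$ for every $b\ne0$. Nearly radial rays received near a pole stay in the unmodified cone all the way back to $r=2M$. They form an open dark set, so $\bar A>0$.

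\emph{Bounds on the metric alone cannot decide.} The null naked singularity of Ref.~\cite{Joshi} has lapse $N_0=(1+M/r)^{-1}$ and optical metric
\[
\gamma_0=ds^2+(r+M)^2d\Omega^2,
\]
where $s\to+\infty$ as $r\to0$. By Eq.~(\ref{cauchy}), $\bar A=\pi M^2$. We construct a metric $N_0^2(-dt^2+\gamma)$ with $C^{-1}\gamma_0\le\gamma\le C\gamma_0$ and $\bar A=0$.

Katok and Burns \cite{Katok} proved that every closed three-manifold carries a smooth metric whose geodesic flow is Bernoulli, and hence ergodic. Lift such a metric from $S^2\times(\mathbb R/\mathbb Z)$ to $S^2\times\mathbb R$. Let $\gamma$ equal this lift for $s\ge1$ and $\gamma_0$ for $s\le0$, with a smooth interpolation.

On the full periodic cylinder, let $s_T$ be the average of $s$ over the next time $T$ along a ray. Then $s_T-s$ is periodic, and $Xs_T$ is the time average of $Xs$. The function $Xs$ is periodic and odd in $p$, so its phase space mean vanishes. By the ergodic theorem, $\int_{\rm cell}|Xs_T|\,d\mu\to0$ as $T\to\infty$, where the integral is over one period.

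Let $\eta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k$ large enough, $u=\eta(s_T-k)$ equals $1$ on $1\le s\le2$ and extends by $1$ to a cut. Summing over periods gives
\[
\int|Xu|\,d\mu\le\max|\eta'|\int_{\rm cell}|Xs_T|\,d\mu .
\]
Theorem~\ref{exact} gives $\bar A=0$. The mechanism is the recurrence of motion with zero mean drift \cite{Atkinson}: almost every photon is eventually scattered back out. So Eq.~(\ref{upper}) has no general converse, and a potential criterion needs some hypothesis beyond the size of the metric coefficients.

\medskip
\noindent\textbf{The size of the shadow.} Finally, we bring in the field equations. Consider a static black hole, with $\beta^i=0$. We assume that $(\Sigma,h)$ has one asymptotically flat end and is completed by a compact minimal boundary, the horizon, on which $N=0$ and $\nabla N\ne0$. The horizon may be disconnected, and we write its area as $4\pi r_H^2$. Let $M$ be the Komar mass, $4\pi M=\lim_{R\to\infty}\int_{S_R}\partial_nN\,dA$.

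We use the isoperimetric inequality of Borghini and Fogagnolo \cite[Corollary~1.1]{BF}. In this setting, if the null energy condition holds, any bounded domain $\Omega$ between the horizon and a smooth surface $S$ satisfies
\begin{equation}
|S|^{3/2}\ge(4\pi r_H^2)^{3/2}+3\sqrt{4\pi}\int_\Omega N\,dV .
\label{iso}
\end{equation}
Disconnected domains are included by joining their components with thin tubes.

\begin{theorem}\label{mass}
If such a black hole satisfies the strong energy condition, then
\begin{equation}
\bar A\le32\pi M^2\sqrt{1-\left(\frac{r_H}{4M}\right)^3}.
\label{massbound}
\end{equation}
\end{theorem}

\pf We follow the level set method for capacity and volume \cite{PolyaSzego}, with Eq.~(\ref{upper}) as a second area bound. The strong energy condition implies the null energy condition and $\nabla^2 N\ge0$. By the maximum principle, $N<1$.

For $0<x<1$, let $W(x)=\int_{N^2<x}N\,dV$. Almost every $x$ is a regular value of $N^2$. For such $x$, let $a(x)$ be the area of the level set. The divergence theorem gives $\int_{N^2=x}|\nabla N|\,dA\le4\pi M$. By the coarea formula and the Cauchy--Schwarz inequality,
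\begin{equation}
W'(x)=\frac12\int_{N^2=x}\frac{dA}{|\nabla N|}\ge\frac{a(x)^2}{8\pi M}.
\label{coarea}
\end{equation}
Below we integrate derivatives of nondecreasing functions, which can only underestimate their increments.

The level set has optical area $a/x$, so Eq.~(\ref{upper}) gives $a\ge4\bar Ax$. Integrating Eq.~(\ref{coarea}) from $0$ to $1/2$ yields
\begin{equation}
W(\tfrac12)\ge\frac{\bar A^2}{12\pi M}.
\label{inner}
\end{equation}
Next define $\rho(x)$ by $\rho^3=r_H^3+3W/4\pi$. Equation~(\ref{iso}) says that $a\ge4\pi\rho^2$, so Eq.~(\ref{coarea}) gives $(-1/\rho)'\ge1/(2M)$. Integrating from $1/2$ to $1$ yields $\rho(\frac12)\le4M$. With Eq.~(\ref{inner}),
\[
r_H^3+\frac{\bar A^2}{16\pi^2M}\le64M^3,
\]
which is Eq.~(\ref{massbound}). \epf

\section{Discussions and Conclusions}
\label{secIII}

We have given a necessary and sufficient condition for shadow formation in every stationary spacetime of the form (\ref{metric}), together with the exact mean shadow area. For radially regular objects, the condition reduces to the boundedness of $\VV$. This confirms the expectation of Ref.~\cite{BSD} that a finite barrier matters more than a photon sphere or a horizon. The barrier must, however, be finite in both angular directions. The equatorial potential misses the term $1/g_{\theta\theta}$ in Eq.~(\ref{Vaxi}), as well as the behavior at other latitudes.

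The conditions can be applied to a candidate model before any ray tracing. Equation~(\ref{necessary}) excludes a shadow without any regularity assumption at the singularity, and Eq.~(\ref{exponents}) decides the question from two exponents. Ring singularities and those with direction-dependent exponents need not be radially regular. They are covered by Theorem~\ref{exact}, and by the exact formulas of Theorem~\ref{area} when they are separable or convexly foliated.

Theorem~\ref{mass} assumes neither spatial symmetry nor a photon sphere, and we know of no earlier upper bound of this generality. It complements the focusing argument of Corley and Jacobson \cite{Corley}, by which the image of a horizon on a distant screen is at least as large as the horizon. We do not expect our constant to be sharp. For Schwarzschild, Eq.~(\ref{massbound}) gives about $29.9\pi M^2$, against the true value $27\pi M^2$. The sharp inequality conjectured in Ref.~\cite{YangLu} is not proved here.

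Throughout, a shadow means a region of positive area that receives no background light. The statement $\bar A=0$ concerns almost every observer, and it permits dark arcs and bright critical curves. An accretion flow can also produce a brightness depression without capturing any rays. Comparing these conditions with EHT images therefore requires an emission model in addition to the geometry.

\begin{thebibliography}{99}
\bibitem{EHT1} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{EHT2} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{930}, L17 (2022).
\bibitem{Shaikh} R. Shaikh, P. Kocherlakota, R. Narayan and P. S. Joshi, Mon. Not. R. Astron. Soc. \textbf{482}, 52 (2019), arXiv:1802.08060.
\bibitem{Joshi} A. B. Joshi, D. Dey, P. S. Joshi and P. Bambhaniya, Phys. Rev. D \textbf{102}, 024022 (2020), arXiv:2004.06525.
\bibitem{Dey} D. Dey, R. Shaikh and P. S. Joshi, Phys. Rev. D \textbf{103}, 024015 (2021), arXiv:2009.07487.
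\bibitem{Vertogradov} V. Vertogradov, N. J. L. S. Lobos, A. \"Ovg\"un and R. C. Pantig, \emph{Optical-area minimum method for static spherical black hole shadows}, arXiv:2608.21018.
\bibitem{YangLu} R.-Q. Yang and H. L\"u, \emph{Universal bounds on the size of a black hole}, arXiv:2001.00027.
\bibitem{BSD} P. Bambhaniya, Saurabh and E. M. de Gouveia Dal Pino, \emph{Shadow formation conditions beyond the Kerr black hole paradigm}, arXiv:2509.06244.
\bibitem{Patel} V. Patel, D. Tahelyani, A. B. Joshi, D. Dey and P. S. Joshi, \emph{Light trajectory and shadow shape in the rotating naked singularity}, arXiv:2206.06750.
\bibitem{Torres} R. Torres, \emph{Observational features of nonsingular rotating black holes in the dark-energy dominated universe}, arXiv:2609.24926.
\bibitem{Wigner} E. Wigner, J. Chem. Phys. \textbf{5}, 720 (1937).
\bibitem{Keck} J. C. Keck, Adv. Chem. Phys. \textbf{13}, 85 (1967).
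\bibitem{MacKay} R. S. MacKay, Phys. Lett. A \textbf{145}, 425 (1990).
\bibitem{Bardeen} J. M. Bardeen, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973), p. 215.
\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity} (Academic Press, New York, 1983).
\bibitem{JNW} A. I. Janis, E. T. Newman and J. Winicour, Phys. Rev. Lett. \textbf{20}, 878 (1968).
\bibitem{Katok} A. Katok and K. Burns, Ergod. Th. Dynam. Sys. \textbf{14}, 757 (1994).
\bibitem{Atkinson} G. Atkinson, J. London Math. Soc. (2) \textbf{13}, 486 (1976).
\bibitem{BF} S. Borghini and M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.
\bibitem{PolyaSzego} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, Princeton, 1951).
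\bibitem{Corley} S. Corley and T. Jacobson, Phys. Rev. D \textbf{53}, R6720 (1996).
\end{thebibliography}

\end{document}
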